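\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ngen}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{A short proof that Bowman's knots are not $1$--bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowman constructed knots in a genus $2$ handlebody with nontrivial
handlebody surgeries and proved that two subfamilies of them are not
$1$--bridge. We give a short proof of his theorem which applies to the
whole family.
\end{abstract}

\section{Introduction}

Suppose that a nontrivial Dehn surgery on a knot $K$ in a handlebody
$M$ produces another handlebody. One would like to know how close $K$
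must be to $\bd M$. Call $K$ \emph{$1$--bridge} if it is isotopic to
the union of an arc in $\bd M$ and a properly embedded, $\bd$--parallel
arc. When $M$ is a solid torus and $K$ does not lie in a ball,
Gabai~\cite{Gab89} proved that $K$ is $1$--bridge, and Berge and
Gabai~\cite{Ber,Gab90} classified the knots which occur. The higher
genus examples in~\cite{FMP,Gab90} are $1$--bridge too, and
Wu~\cite{Wu93} conjectured that this holds in every genus.

Bowman~\cite{Bow} disproved the conjecture. To a nontrivial
$2$--bridge knot $L$ and coprime integers $1<p<q$ he associated a knot
$K^L_{p,q}$ in a genus $2$ handlebody $M^L_{p,q}$. This handlebody is
the union of two handlebodies $J$ and $H$ along a pair of pants $P$,
and the knot lies in $H$. His main theorem is the statement below, with
the last assertion restricted to $q=p+1$ and $q=2p\pm1$. Baker, Bowman,
and Luecke~\cite{BBL} later used twisting along an annulus to show that
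certain infinite subfamilies have unbounded bridge number.

\begin{theorem}\label{main}
Let $L$ be a nontrivial $2$--bridge knot and let $1<p<q$ be coprime.
The exterior of $K^L_{p,q}$ in $M^L_{p,q}$ is atoroidal and anannular,
and exactly two of its Dehn fillings are handlebodies. The knot
$K^L_{p,q}$ is not $1$--bridge in $M^L_{p,q}$.
\end{theorem}

\begin{proof}
Tori and annuli are excluded in Proposition~\ref{simple}, and the
fillings are found in Propositions~\ref{lambda} and~\ref{onlytwo}. If
the knot were $1$--bridge, it would have a tunnel by
Lemma~\ref{tunnel}. By Lemma~\ref{offP} it would have a tunnel disjoint
from $P$, contrary to Proposition~\ref{notunnel}.
\end{proof}

We keep the first steps of Bowman's strategy, which are to move a
tunnel off $P$ and then $\bd$--compress $P$. Lemmas~\ref{tunnel},
\ref{annuli}, and~\ref{offP}, Propositions~\ref{simple}
and~\ref{lambda}, and the use of an annulus in Lemma~\ref{key} adapt
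arguments of~\cite{Bow}. They are proved here, and no result
of~\cite{Bow} or~\cite{BBL} is assumed.

The simplification comes from comparing two quotients of
$\pi_1(H\setminus K)$. Killing $\pi_1P$ gives the group of the $(p,q)$
torus knot. Performing the surgery gives a free group $\gen{u,v}$ in
which $\pi_1P=\gen{u^p,v^q}$. A tunnel would yield a free product
decomposition that cannot be compatible with both. This observation
replaces the analysis of labeled arcs and Scharlemann cycles
in~\cite[Sections 7.2, 8, and 9]{Bow}, which is the source of the
restriction on $q$. The torus knot also controls the disks in
$H\setminus K$, and it lets us count the handlebody fillings with
Moser's classical theorem in place of the theorems of Wu~\cite{Wu92}
and Ni~\cite{Ni}.

Section~2 fixes terminology, and Section~3 produces a tunnel from a
$1$--bridge position. Section~4 describes the knots and their
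exteriors, and Section~5 determines their handlebody surgeries. In
Section~6 we move the tunnel off $P$, and in Section~7 we show that it
cannot exist.

\section{Definitions}

Manifolds are compact and orientable, $I=[0,1]$, and $N(\cdot)$ denotes
a regular neighborhood. A simple closed curve in a surface is
\emph{essential} if it bounds no disk, and a proper arc is
\emph{essential} if it cuts off no disk. A proper disk in a
$3$--manifold is \emph{essential} if its boundary is. A proper annulus
or torus is \emph{essential} if it is incompressible and not
$\bd$--parallel. A manifold is \emph{anannular} or \emph{atoroidal} if
it contains no essential annulus or torus, respectively.

A surface $S\subseteq\bd W$ is \emph{$\bd$--compressible in $W$} if
some proper disk in $W$ meets $S$ in a single essential arc. A
separating proper surface is $\bd$--compressible if it is so on one of
its sides. We use routine innermost circle and outermost arc arguments,
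along with the following classical facts.

\begin{enumerate}
\item[(F1)] A connected, two-sided, proper incompressible surface in a
handlebody cuts it into handlebodies, and is $\bd$--compressible unless
it is a disk~\cite[Chapter III]{Jaco}.

\item[(F2)] In $T^2\times I$, an incompressible torus is
$\bd$--parallel, and so is an incompressible annulus with boundary in
$T^2\times\{0\}$~\cite[Section 3]{Wal}.

\item[(F3)] (Moser~\cite{Moser}) Let $\mu$ be the meridian of the
$(p,q)$ torus knot, and let $\lambda$ be the slope given by the
Heegaard torus containing it. If $|a|=1$, surgery along
$a\mu+b\lambda$ gives a manifold whose fundamental group is cyclic of
order $|1\pm bpq|$. If $|a|\ge2$, it gives a Seifert fiber space over
$S^2$ with three exceptional fibers, of orders $p$, $q$, and $|a|$.
Such a space is irreducible, and its fundamental group is neither
cyclic nor a nontrivial free product; see~\cite[Chapter VI]{Jaco}
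and~\cite[Theorem 7.1]{Hem}.

\item[(F4)] If $S$ is a subgroup of $U*V$, then $S\cap V$ is a free
factor of $S$ (Kurosh). A surjection between free groups of the same
finite rank is an isomorphism. The freely indecomposable factors of a
finitely generated group are unique up to order and isomorphism.
See~\cite{LS}.
\end{enumerate}

Let $P$ be a pair of pants. We write $x,y,z$ both for its boundary
curves and for standard generators of $\pi_1P$ representing them, with
$xyz=1$. Any two of these generators form a figure eight spine of $P$.
Up to isotopy, an essential separating arc in $P$ cuts one of these
three figure eights into its two loops at the base point. When
$P\subseteq\bd W$, we base $\pi_1W$ at the same point and put
\[
  \Gamma(W)=\pi_1W/\ngen{x,y,z}.
\]
Any two of $x,y,z$ suffice to define this quotient.

\begin{lemma}\label{split}
Suppose that $P$ is $\bd$--compressible in $W$ and that $\Gamma(W)$ has
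no infinite cyclic free factor. Then a disk cuts $W$ into two pieces
$W_1,W_2$ and cuts $P$ into two annuli $A_i\subseteq\bd W_i$. Thus
$\pi_1W=\pi_1W_1*\pi_1W_2$, and we may take $\pi_1A_1$ and $\pi_1A_2$
to be generated by two of $x,y,z$.
\end{lemma}

\begin{proof}
Let $D$ be a $\bd$--compressing disk. If the arc $D\cap P$ does not
separate $P$, then $D$ meets some component $c$ of $\bd P$ exactly
once. In that case replace $D$ by the frontier of $N(D\cup c)$, a disk
meeting $P$ in one essential separating arc. So we may assume that
$D\cap P$ separates $P$, and then two of the curves $x,y,z$ miss $D$.
If $D$ did not separate $W$, the $1$--handle dual to $D$ would give a
free factor $\Z$ of $\Gamma(W)$.
\end{proof}

\section{Tunnels for $1$--bridge knots}

Let $X$ be the exterior of a knot $K$ in a handlebody $M$. By a
\emph{tunnel} we mean a proper arc $t\subseteq X$ from $\bd M$ to
$\bd N(K)$ whose exterior in $X$ is a handlebody. This property is
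preserved by isotopies of $X$, during which the ends of $t$ may slide
along $\bd X$.

\begin{lemma}\label{tunnel}
A $1$--bridge knot has a tunnel.
\end{lemma}

\begin{proof}
Write the knot as $\alpha\cup\beta$, where $\alpha\subseteq\bd M$ and
$\beta$ is $\bd$--parallel. Push $\alpha$ inward across a thin
rectangle to obtain $K$, and let $t$ be the track of its midpoint. The
union of $\bd M$, $\beta$, and the rectangle collapses both to
$\bd M\cup K\cup t$ and to $\bd M\cup\beta$. So $K\cup t$ and $\beta$
have homeomorphic exteriors, and the exterior of $\beta$ is a
handlebody.
\end{proof}

\section{The knots}

We recall Bowman's construction, using the product description of $H$
in~\cite{BBL}. Fix $L$, $p$, and $q$ as in Theorem~\ref{main}.

Form a punctured torus $T$ from a square by identifying opposite sides
and removing a small disk about the center. The sides become curves $m$
and $l$. Let $k\subseteq T$ be a straight closed curve meeting $m$ in
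$p$ points and $l$ in $q$ points. Let $e$, $m'$, and $l'$ be the proper
arcs of $T$ lying on the lines through the center parallel to $k$, $m$,
and $l$. Set
\[
  H=T\times I,\qquad K=k\times\{1/2\},\qquad E=e\times I.
\]
Let $s$ be either of the two subarcs of $\bd E$ which join
$m\times\{1\}$ to $l\times\{0\}$ and meet these curves only at their
ends. The pair of pants $P$ is a neighborhood in $\bd H$ of the graph
$(m\times\{1\})\cup s\cup(l\times\{0\})$. We use the point
$s\cap(T\times\{1/2\})$ as base point. The generators $x$ and $y$ run
along $s$ and around $m\times\{1\}$ and $l\times\{0\}$, respectively.
The surface $R=\overline{\bd H\setminus P}$ is also a pair of pants.

Sliding the ends of $s$ along the two curves makes $s$ disjoint from
the disks $m'\times I$ and $l'\times I$. Each disk then meets $P$ in
one arc, and together they cut $H$ into a ball and $P$ into a disk.
Hence $H\cong P\times I$.

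Next put $L$ in $2$--bridge position, and let $J$ be the exterior of
the two lower arcs in the lower ball. Equivalently, $J$ is the exterior
of the union of $L$ and the unknotting tunnel joining its maxima. The
disk separating the two upper arcs has a boundary curve $\gamma$ which
cuts the four-holed bridge sphere into two pairs of pants. Identify one
of them with $P$ so that $\gamma=z$, and put
$Q=\overline{\bd J\setminus P}$. Since $L$ is connected, $x$ and $y$
are meridians of different lower arcs. We need only two properties of
$J$:
\begin{enumerate}
\item[(J1)] $J$ is a boundary connected sum of two solid tori with
longitudes $x$ and $y$.
\item[(J2)] $\pi_1J/\ngen{z}$ is the group of $L$, and so is not
cyclic.
\end{enumerate}

The manifold $M=J\cup_PH\cong J$ is $M^L_{p,q}$, and $K$ is
$K^L_{p,q}$. Let $Y$ and $X=J\cup_PY$ be the exteriors of $K$ in $H$
and $M$. For a slope $r$ on $\bd N(K)$, write $H(r)$ and $M(r)$ for
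their Dehn fillings. Let $\mu$ be the meridian of $K$, and let
$\lambda$ be the slope given by $T\times\{1/2\}$.

Cutting $H$ along $E$ gives a solid torus with core $K$. So $Y$ is
$T^2\times I$ with a $1$--handle attached to one side. In particular
$Y$ is irreducible, $\bd N(K)$ is incompressible in $Y$,
$\pi_1Y\cong\Z^2*\Z$, and every $H(r)$ is a genus $2$ handlebody.

Algebraic intersection with $E$ defines a homomorphism $\phi$ to $\Z$
from the first homology of $Y$ or of any $H(r)$. It satisfies
\begin{equation}\label{phi}
  \phi(K)=0,\qquad |\phi(x)|=p,\qquad |\phi(y)|=q,\qquad
  \phi(z)=-\phi(x)-\phi(y)\ne0.
\end{equation}
Any two of $x,y,z$ form a basis of $H_1(H)$, and also of $H_1(J)$.
Every essential curve in a pair of pants is parallel to a boundary
component. It follows that $P$ and $Q$ are incompressible in $J$, and
that $P$ and $R$ are incompressible in $Y$ and in every $H(r)$.

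Let $G$ be the group of the $(p,q)$ torus knot. It is nonabelian and
has nontrivial center, so it is neither cyclic nor a nontrivial free
product.

\begin{lemma}\label{torusknot}
We have $\Gamma(Y)\cong G$. The group $\Gamma(H(r))$ is the fundamental
group of $r$ surgery on the $(p,q)$ torus knot, with $\mu$ and
$\lambda$ as in (F3).
\end{lemma}

\begin{proof}
Fill the puncture of $T$ to embed $H$ in $T^2\times I$, and attach
solid tori with meridians $m\times\{1\}$ and $l\times\{0\}$. This gives
$S^3$, with $K$ a $(p,q)$ curve on the Heegaard torus
$T^2\times\{1/2\}$. The union of $H$ with $2$--handles along $x$ and
$y$ is the complement of a ball in this $S^3$, and removing a ball does
not affect fundamental groups.
\end{proof}

\begin{lemma}\label{PinJ}
The surface $P$ is $\bd$--incompressible in $J$.
\end{lemma}

\begin{proof}
Suppose not. Since $\Gamma(J)$ is trivial by (J1), Lemma~\ref{split}
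writes $\pi_1J$ as a free product with two of $x,y,z$ in different
factors. Both factors are nontrivial, hence infinite cyclic. The two
elements generate them, because they are primitive in $H_1(J)$. Thus
$\pi_1P\to\pi_1J$ is onto and $\pi_1J/\ngen{z}$ is cyclic, contrary to
(J2).
\end{proof}

\begin{lemma}\label{disks}
An essential disk $D$ in $Y$ meets $\bd P$ in at least six points. In
particular, $P$ is $\bd$--incompressible in $Y$.
\end{lemma}

\begin{proof}
Since $\bd N(K)$ is incompressible, $D$ is an essential disk of $H$
missing $K$. If $D$ is nonseparating, intersection with $D$ is a
surjection $H_1(H)\to\Z$ which kills $K$, so it equals $\pm\phi$.
By~\eqref{phi} there are at least $p+q+1\ge6$ points of intersection.

If $D$ is separating, it meets each of $x,y,z$ an even number of times,
so it suffices to show that it meets all three. Suppose that it misses
one of them, $c$. The disk cuts $H$ into solid tori $H_1\supseteq K$
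and $H_2$. The classes of $c$ and $K$ are linearly independent
by~\eqref{phi}, so $c\subseteq H_2$. Being primitive in homology, $c$
generates $\pi_1H_2$. Therefore
\[
  \Z^2*\Z\cong\pi_1Y\cong\pi_1(H_1\setminus K)*\gen{c},
\]
and $\pi_1Y/\ngen{c}\cong\Z^2$ by (F4). But this group maps onto the
nonabelian group $\Gamma(Y)$.

Finally, a disk meeting $P$ in one arc must now be inessential. Its
boundary bounds a disk in $\bd H$ which $\bd P$ cuts in two, so the arc
is inessential in $P$.
\end{proof}

\begin{lemma}\label{annuli}
Let $W$ be $J$ or $Y$. An incompressible torus in $W$ is parallel to
$\bd N(K)$. An incompressible proper annulus $A\subseteq W$ which
misses $\bd P$ is parallel to an annulus $B\subseteq\bd W$.
\end{lemma}

\begin{proof}
The handlebody $J$ contains no incompressible torus. An incompressible
surface in $Y$ which misses $\bd H$ can be isotoped off $E$. So (F2)
deals with tori, and with annuli whose boundary lies in $\bd N(K)$.

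For the remaining annuli, let $\widehat W=J$ if $W=J$ and
$\widehat W=H$ if $W=Y$. A component of $\bd A$ on $\bd\widehat W$ is
parallel to $x$, $y$, or $z$. These classes, together with $K$ when
$W=Y$, are pairwise linearly independent in $H_1(\widehat W)$. Hence
both components of $\bd A$ lie on $\bd\widehat W$, parallel to the same
curve $c\in\{x,y,z\}$, and they cobound an annulus $B$ there. As
$H_2(\widehat W)=0$, the torus $A\cup B$ bounds a submanifold
$Z\subseteq\widehat W$, which is a solid torus by (F1). Since $c$ is
primitive in $H_1(\widehat W)$, it generates $H_1(Z)$, so $A$ is
parallel to $B$ through $Z$. When $W=Y$, the knot does not lie in $Z$,
because its class is not a multiple of $c$.
\end{proof}

Suppose in this lemma that a component of $\bd A$ lies in $P$. Then
either $B\subseteq P$, or one curve of $\bd P$ cuts $B$ into an annulus
in $P$ and an annulus in $\bd M$. In both cases there is an isotopy of
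$X$ carrying $B\cap P$ through $Z$ and slightly past $A$. We call this
\emph{pushing $P$ across $A$}. Let $S$ be a proper arc or surface in
$X$, transverse to $P$, such that $S\cap A$ is a component of
$S\cap W$. Every component of $S\cap W$ then lies in $Z$ or misses $Z$.
So the push deletes the nonempty part of $S\cap P$ lying in $B$ and
creates no new intersections.

\begin{prop}\label{simple}
The manifold $X$ is irreducible, $\bd$--irreducible, atoroidal, and
anannular.
\end{prop}

\begin{proof}
The pieces $J$ and $Y$ are irreducible, and $P$ is incompressible and
$\bd$--incompressible in both. So $X$ is irreducible, and if $\bd X$
were compressible it would have a compressing disk disjoint from $P$.
There is no such disk, as $Q$, $R$, and $\bd N(K)$ are incompressible.

Suppose that $F$ is an essential torus or annulus. By the first
paragraph it is $\bd$--incompressible. Isotope $F$ to minimize
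$(|\bd F\cap\bd P|,|F\cap P|)$ lexicographically. Then $\bd F$ and
$\bd P$ form no bigon in $\bd M$, and each component of $F\cap P$ is
essential in both surfaces.

If $F\cap P$ is empty, Lemma~\ref{annuli} makes $F$ parallel into $Q$,
$R$, or $\bd N(K)$. If $F\cap P$ consists of circles, they cut $F$ into
incompressible annuli, and pushing $P$ across one of these reduces
$|F\cap P|$. Otherwise $F\cap P$ consists of spanning arcs of $F$, and
$F\cap Y$ contains a disk $D$ meeting $\bd P$ four times. By
Lemma~\ref{disks}, $\bd D$ bounds a disk in $\bd H$. An outermost arc
of $\bd P$ in this disk cuts off a bigon. A bigon in $P$ makes an arc
of $F\cap P$ inessential, and a bigon in $R$ lies between $\bd F$ and
$\bd P$. Every case is a contradiction.
\end{proof}

\section{Surgery on the knots}

\begin{prop}\label{lambda}
The group $\pi_1H(\lambda)$ has a free basis $u,v$ with $x=u^p$ and
$y=v^q$. The manifold $M(\lambda)$ is a handlebody.
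\end{prop}

\begin{proof}
Two meridian disks of the filling torus cap off
$(T\times\{1/2\})\cap Y$ to a disk $D$. It cuts $H(\lambda)$ into two
pieces, each a copy of $T\times I$ with a $2$--handle attached along
$k$. These are solid tori, and $\phi$ identifies the fundamental group
of each with $\Z$. The curve $\bd D=\bd T\times\{1/2\}$ crosses $s$ at
the base point, and cuts $P$ into an annulus about $x$ in one piece and
an annulus about $y$ in the other. The first claim now follows
from~\eqref{phi}.

Gluing the two solid tori to $J$ along these annuli gives a boundary
connected sum of two solid tori, by (J1). We recover $M(\lambda)$ by
attaching the ball $N(D)$ along a disk, which does not change the
homeomorphism type.
\end{proof}

The next lemma will be applied both to fillings of $Y$ and to the
exterior of a tunnel in $Y$.

\begin{lemma}\label{key}
Suppose that $P\subseteq\bd W$ is incompressible in $W$, that
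$\Gamma(W)$ has no infinite cyclic free factor, and that $J\cup_PW$ is
a handlebody. Then $\pi_1W=U*V$ for subgroups $U\ni x$ and $V\ni y$.
\end{lemma}

\begin{proof}
By (F1) and Lemma~\ref{PinJ}, $P$ is $\bd$--compressible in $W$. Let
$W=W_1\cup_DW_2$ and $P=A_1\cup A_2$ be given by Lemma~\ref{split}. If
the cores of the annuli are $x$ and $y$, we are done. By symmetry we
may otherwise suppose that $A_1$ has core $z$ and $A_2$ has core $x$.

The incompressible annulus $A_2\cup D$ cuts $J\cup_PW$ into $W_2$ and
$J\cup_{A_1}W_1$. By (F1) the latter is a handlebody, in which $A_1$ is
$\bd$--compressible. So a disk in $J$ or in $W_1$ meets the core of
$A_1$ exactly once, and $\gen{z}$ is a free factor of $\pi_1J$ or of
$\pi_1W_1$. The first possibility is excluded by (J2). Hence
$\pi_1W_1=U_0*\gen{z}$ for some $U_0$, and
\[
  \pi_1W=(\pi_1W_2*U_0)*\gen{z}=(\pi_1W_2*U_0)*\gen{y},
\]
because $y=x^{-1}z^{-1}$ and $x\in\pi_1W_2$.
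\end{proof}

\begin{prop}\label{onlytwo}
If $M(r)$ is a handlebody, then $r$ is $\mu$ or $\lambda$.
\end{prop}

\begin{proof}
Suppose that $r=a\mu+b\lambda$ is not $\lambda$, so that $a\ne0$. By
Lemma~\ref{torusknot} and (F3), $\Gamma(H(r))$ has no infinite cyclic
free factor. Lemma~\ref{key} gives $\pi_1H(r)=U*V$ with $x\in U$ and
$y\in V$. Both factors are infinite cyclic, since $\pi_1H(r)$ is free
of rank two and $x,y\ne1$. Let $i$ and $j$ be the indices of $\gen{x}$
in $U$ and $\gen{y}$ in $V$. By~\eqref{phi}, $i$ divides $p$ and $j$
divides $q$. Also
\[
  \Gamma(H(r))\cong\Z/i*\Z/j .
\]
This group is cyclic or a nontrivial free product. So (F3) gives
$|a|=1$ and $ij=|1\pm bpq|$. This number divides $pq$ and is coprime to
it, so it equals $1$. As $pq>2$, we get $b=0$ and $r=\mu$.
\end{proof}

\section{The position of tunnels}

\begin{lemma}\label{offP}
Any tunnel for $K$ can be isotoped in $X$ to be disjoint from $P$.
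\end{lemma}

\begin{proof}
Isotope the tunnel $t$ to minimize $|t\cap P|$, and suppose that this
number is positive. To reach a contradiction we may move either $t$ or
$P$. Let $M'$ be the handlebody $\overline{X\setminus N(t)}$ and let
$P'=P\cap M'$.

The surface $P'$ is incompressible in $M'$. Indeed, the boundary of a
compressing disk would bound a disk in $P$ meeting $t$. Since $X$ is
irreducible, exchanging the two disks would be an isotopy of $P$
reducing $|t\cap P|$.

By (F1), $P'$ has a $\bd$--compressing disk $D$, lying in $J$ or $Y$.
Write $\bd D=\alpha\cup\beta$ with $\alpha$ essential in $P'$. The arc
$\beta$ lies in one of the pieces $\Sigma$ into which $\bd P'$ cuts
$\bd M'$. It is essential in $\Sigma$, for otherwise $D$ could be
isotoped to a compressing disk for $P'$.

The points of $t\cap P$ cut $t$ into segments. The piece $\Sigma$ is
either the tube around a segment with both ends on $P$, or it comes
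from one of the surfaces $Q$, $R$, and $\bd N(K)$. Each of these three
contains at most one end of $t$. When it contains one, $\Sigma$ is
obtained by replacing a disk about that end with the tube around the
end segment. This tube is a collar of a component of $\bd\Sigma$, and
we isotope $D$ so that $\beta$ meets it minimally. There are three
cases.

\begin{enumerate}
\item \emph{Both ends of $\beta$ lie on $\bd P$.} Then $D$ misses
$N(t)$. As $P$ is $\bd$--incompressible in $X$, the arc $\alpha$ cuts a
disk $\Delta$ off $P$. This disk meets $t$, because $\alpha$ is
essential in $P'$. Since $X$ is irreducible and $\bd$--irreducible,
$(P\setminus\Delta)\cup D$ is isotopic to $P$, and it meets $t$ fewer
times.

\item \emph{The ends of $\beta$ lie on different components of
$\bd P'$, at least one a meridian of $t$.} Then $\beta$ runs once along
a segment $t_0$. Either both ends of $t_0$ lie on $P$, or one lies on
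$\bd M$ and $\beta$ continues along $\bd M$ to $\bd P$. Sliding $t_0$
across $D$ and through $P$ removes two points of $t\cap P$ in the first
case and one in the second.

\item \emph{Both ends of $\beta$ lie on the same meridian of $t$.}
Since $\beta$ is essential, $\Sigma$ is not an annulus, and so $\beta$
runs twice along an end segment $t_0$. Extend $D$ radially through
$N(t_0)$ along these two subarcs. The result is a proper annulus $A$ in
$J$ or $Y$ with $A\cap t=t_0$. One component of $\bd A$ lies in $P$.
The other lies in $Q$, $R$, or $\bd N(K)$, and passes through the only
end of $t$ on that surface. It bounds no disk there, because $\beta$ is
essential in $\Sigma$. These surfaces are incompressible, so $A$ is
incompressible. By Lemma~\ref{annuli} we can push $P$ across $A$, which
reduces $|t\cap P|$.\qedhere
\end{enumerate}
\end{proof}

\section{The knots are not $1$--bridge}

\begin{prop}\label{notunnel}
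The knot $K$ has no tunnel disjoint from $P$.
\end{prop}

\begin{proof}
Such a tunnel $t$ lies in $Y$ and has one end on $R$. Let
$H'=\overline{Y\setminus N(t)}$, so that $J\cup_PH'$ is a handlebody.
The surface $P$ is incompressible in it, so $H'$ is a handlebody by
(F1). Its genus is three.

The kernel of the surjection $\pi_1H'\to\pi_1Y$ is normally generated
by a meridian of $t$. This meridian and $\bd P$ cobound the planar
surface $R\cap H'$, so the meridian is trivial in $\Gamma(H')$.
Therefore $\Gamma(H')\cong\Gamma(Y)\cong G$.

By Lemma~\ref{key}, $\pi_1H'=U*V$ with $x\in U$ and $y\in V$. One
factor has rank one and the other has rank two. The rest of the proof
is symmetric in $(x,u,p)$ and $(y,v,q)$, so suppose that $U$ has rank
one. Since $x$ is primitive in $H_1(H)$, it is not a proper power in
$\pi_1H'$. Thus
\[
  \pi_1H'=\gen{x}*V \qquad\text{and}\qquad G\cong V/\ngen{y}.
\]

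Now consider the surjection
$\rho\colon\pi_1H'\to\pi_1H(\lambda)=\gen{u}*\gen{v}$ induced by
inclusion. By Proposition~\ref{lambda}, $\rho(x)=u^p$ and
$\rho(y)=v^q$. The group $\rho(V)$ contains $v^q$ and is free of rank
one or two.

If it has rank one, it lies in the centralizer $\gen{v}$ of $v^q$. The
image of $\rho$ then lies in $\gen{u^p,v}$, which is a proper subgroup
since $p>1$. This is impossible.

So it has rank two, and $\rho$ is injective on $V$ by (F4). Again by
(F4), the infinite cyclic group $\rho(V)\cap\gen{v}$ is a free factor
of $\rho(V)$. It contains $\rho(y)$, so $y$ is the $n$th power of a
basis element of $V$ for some $n\ge1$. Hence $G\cong\Z*\Z/n$. But $G$
is neither cyclic nor a nontrivial free product.
\end{proof}

\end{document}
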